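\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LR}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Every Polygon is a Face of a Littlewood-Richardson Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The regular faces of maximal codimension of the Littlewood-Richardson cone are known to be simplicial. We prove that other faces can have arbitrarily many rays, already in dimension three: the cone over every polygon occurs, up to combinatorial equivalence. More generally, for all $k\geq d\geq3$ we construct a $d$-dimensional face with exactly $k$ facets and list its generating rays. We deduce this from a realization theorem for a class of quivers built from partitions of $\{1,\ldots,r\}$ into intervals. For these quivers every cone of semistable weights, and the dual of every generic submodule polytope, gives a face of a Littlewood-Richardson cone.
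\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Consider the spectra $\lambda,\mu,\nu$, each written in decreasing order, of three Hermitian $n\times n$ matrices with sum zero. Record them by their gaps
$$a_i=\lambda_i-\lambda_{i+1},\qquad b_i=\mu_i-\mu_{i+1},\qquad c_i=\nu_i-\nu_{i+1}.$$
The triples $(a,b,c)$ that arise form a pointed polyhedral cone $\LR_n\subset(\R^{n-1})^3$, the {\it Littlewood-Richardson cone}. A face is {\it regular} if it contains a point at which all gaps are positive.

The inequalities defining $\LR_n$ were determined by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}, and its facets by Belkale \cite{B1} and Knutson, Tao and Woodward \cite{KTW}. Derksen and Weyman \cite{DW2} parametrized its faces by sequences of Schur roots. Ressayre \cite{R} parametrized the regular faces for every reductive group, and Belkale \cite{B2} gave an inductive construction of the extremal rays.

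A parametrization of the faces does not display their shape. The shape is known for the regular faces of codimension $n-1$. These correspond to decompositions of the positive roots into three inversion sets, and Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson \cite{D+} showed that they are simplicial and computed their rays. Francone and Ressayre \cite{FR} extended simpliciality to all Lie types. We ask what happens on the remaining faces.

\begin{definition}
A polyhedral cone is {\it realizable} if it is linearly isomorphic to a face of $\LR_n$ for some $n$.
\end{definition}

\begin{problem}\label{problem}
Which cones are realizable? In particular, is the number of extremal rays of a realizable cone bounded in terms of its dimension?
\end{problem}

\subsection{}
For $k\geq d\geq3$, let $K(d,k)$ be the cone of all $(x_1,\ldots,x_k)\in\R_{\geq0}^k$ satisfying
\begin{equation}\label{rec}
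x_j+x_{j+d}=2(x_{j+1}+\cdots+x_{j+d-1})
\end{equation}
for $1\leq j\leq k-d$.

\begin{theorem}\label{main}
For each $d\geq3$ there is a constant $C_d$ such that $K(d,k)$ is linearly isomorphic to a face of $\LR_n$ whenever $k\geq d$ and $n\geq C_d^{\,k}$.

This face has dimension $d$, exactly $k$ facets, and exactly $d+(k-d)(d-2)$ extremal rays. It is the cone over a simple polytope obtained from a simplex by $k-d$ successive truncations of vertices.
\end{theorem}

Taking $d=3$ answers the second question of Problem~\ref{problem} negatively. It also answers the first in dimension three, up to combinatorial equivalence.

\begin{corollary}
There is a constant $c>0$ such that, whenever $3\leq k\leq c\log n$, some three-dimensional face of $\LR_n$ is the cone over a $k$-gon. \qed
\end{corollary}

\begin{example}
The cone $K(3,5)$ is the cone over a pentagon. In cyclic order its rays are spanned by
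$$(0,0,1,2,6),\quad(0,1,0,2,3),\quad(3,2,0,1,0),\quad(6,2,1,0,0),\quad(2,0,1,0,2).$$
\end{example}

\subsection{}\label{quivers}
Theorem~\ref{main} comes from a more general statement about quivers. All quivers below are finite and have no oriented cycles, and all representations are finite-dimensional over $\C$. For dimension vectors $\gamma,\alpha$ of a quiver $Q$, write $\gamma\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\gamma$. With $\theta$ ranging over real linear forms on dimension vectors, put
\begin{align*}
\Sigma^-(Q,\alpha)&=\{\theta\mid\theta(\gamma)\leq0\text{ for all }\gamma\hookrightarrow\alpha\},\\
\Sigma(Q,\alpha)&=\{\theta\in\Sigma^-(Q,\alpha)\mid\theta(\alpha)=0\},\\
\widehat\Sigma(Q,\alpha)&=\{(\theta,z)\mid z\in\R,\ \theta(\gamma)+z\leq0\text{ for all }\gamma\hookrightarrow\alpha\}.
\end{align*}
The last cone is dual to the convex hull of the vectors $\gamma\hookrightarrow\alpha$. That convex hull is the submodule polytope, or Harder-Narasimhan polytope \cite{BKT}, of a general representation.

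\begin{definition}
Take a list of $t\geq0$ partitions of $\{1,\ldots,r\}$ into intervals, with repetitions allowed. The associated {\it interval quiver} has vertices $1,\ldots,r$. For $i<j$ it has one arrow $i\to j$ for each partition in the list that separates $i$ from $j$, and it has no other arrows.
\end{definition}

\begin{theorem}\label{realization}
Let $Q$ be an interval quiver and $\alpha$ a dimension vector with positive entries. Then $\Sigma(Q,\alpha)$, $\Sigma^-(Q,\alpha)$ and $\widehat\Sigma(Q,\alpha)$ are realizable. Each occurs as a face of $\LR_n$ for all $n$ above a bound which, for fixed $r$, is polynomial in $t$ and $\sum_i\alpha_i$.
\end{theorem}

\begin{example}
For the empty list and $\alpha=(1,\ldots,1)$ the submodule polytope is a cube. Hence the cone over every cross-polytope is realizable.
\end{example}

\subsection{}
The description of $\LR_n$ by a quiver with three arms is due to Derksen and Weyman \cite{DW1,DW2}. So is the use of exceptional sequences to compare it with smaller quivers, and Proposition~\ref{face} below is an application of their method. What we add is an explicit family of exceptional sequences with freely adjustable extension groups, together with a choice of dimension vectors that forces many facets while the number of vertices stays fixed.

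Our solution of Problem~\ref{problem} is incomplete. We do not determine all combinatorial types in dimension four or more, nor all linear isomorphism types in dimension three. The results concern the real cones in type $A$. They do not bear on the saturation conjecture for simply laced groups, whose type $D$ case is proved in the recent preprint \cite{O}.

\subsection{Organization of the paper}
Section~\ref{prelim} lists the published results that we use. In \S\ref{stars} we reduce realizability to a question about exceptional sequences on quivers with three arms. The sequences are constructed in \S\ref{construction}, where Theorem~\ref{realization} is proved. Theorem~\ref{main} is proved in \S\ref{polygons}.

\section{Preliminaries on quivers}\label{prelim}

The Euler form of a quiver is
$$\langle\alpha,\beta\rangle=\sum_x\alpha_x\beta_x-\sum_{x\to y}\alpha_x\beta_y.$$
It satisfies $\langle\dv M,\dv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$, and all higher extension groups vanish. We write $M\perp N$ if $\Hom(M,N)=\Ext^1(M,N)=0$. A representation $M$ is {\it rigid} if $\Ext^1(M,M)=0$. In that case its isomorphism class is open and dense among the representations of its dimension. A dimension vector is {\it sincere} if all its entries are positive.

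A representation $M$ is {\it $\theta$-semistable} if $\theta(\dv M)=0$ and $\theta(\dv M')\leq0$ for every subrepresentation $M'$. Having a subrepresentation of a given dimension is a closed condition. Thus $\theta$-semistability is open, and $\theta\in\Sigma(Q,\alpha)$ if and only if some representation of dimension $\alpha$ is $\theta$-semistable.

If $N\perp M$, then $M$ is semistable for $\langle\dv N,\cdot\,\rangle$, since $\Hom(N,M')=0$ for all $M'\subset M$. The converse combines King's theorem \cite{Ki} with \cite[Theorem~1]{DW1}.

\begin{theorem}\label{king}
Let $\alpha$ be sincere and let $\theta\in\Sigma(Q,\alpha)$ be rational. There are representations $N\perp M$, with $\dv M=\alpha$, such that $\langle\dv N,\cdot\,\rangle$ is a positive multiple of $\theta$. \qed
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{S2}}]\label{schofield}
If $\Ext^1(M,N)=0$, then $\dv M\hookrightarrow\dv M+\dv N$. \qed
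\end{theorem}

A {\it star} is a quiver consisting of three paths, its {\it arms}, directed towards a common final vertex, its {\it centre}. An arm may have length zero. A sincere dimension vector is a {\it flag vector} if it increases strictly along each arm, up to and including the centre. The next statement is Klyachko's stability criterion \cite{Kl} in the language of \cite{DW1,DW2}.

\begin{theorem}\label{klyachko}
Let $\beta$ be a flag vector of a star $T$, with value $n$ at the centre. Then $\Sigma(T,\beta)$ is linearly isomorphic to a face of $\LR_n$. Under this isomorphism $a_i$ is the coefficient of $\theta$ at the vertex of dimension $i$ on the first arm, and $a_i=0$ if there is no such vertex. The other two arms give $b_i$ and $c_i$ in the same way. \qed
\end{theorem}

\begin{definition}
A quiver $Q$ with vertices $1,\ldots,r$ is {\it embedded} in a quiver $T$ by representations $E_1,\ldots,E_r$ of $T$ if, for all $i,j$, we have $\dim\Hom(E_i,E_j)=\delta_{ij}$ and $\dim\Ext^1(E_i,E_j)$ equals the number of arrows $i\to j$ in $Q$.
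\end{definition}

Since $Q$ has no oriented cycles, the $E_i$ form an exceptional sequence in a suitable order. Let $\A$ be the full subcategory of their iterated extensions, and let $\A^\perp$ consist of the $Y$ such that $X\perp Y$ for every $X\in\A$.

\begin{theorem}[\cite{GL,S1,CB}]\label{perp}
In this situation the following hold.
\begin{itemize}
\item[(i)] Both $\A$ and $\A^\perp$ are closed under kernels, cokernels and extensions, and each is equivalent to the category of representations of a quiver. For $\A$ the quiver is $Q$, and the simple objects are the $E_i$.
\item[(ii)] The lattice of dimension vectors of $T$ is the direct sum of the sublattices spanned by $\A$ and by $\A^\perp$. The vectors $\dv E_i$ are a basis of the first.
\item[(iii)] If $X\perp Y$ for all $Y\in\A^\perp$, then $X\in\A$. \qed
\end{itemize}
\end{theorem}

\section{From embedded quivers to faces}\label{stars}

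We begin by showing that extra orthant factors do not affect realizability.

\begin{lemma}\label{orthant}
The cone $\LR_n\times\R_{\geq0}^2$ is linearly isomorphic to a face of $\LR_{n+1}$.
\end{lemma}

\begin{proof}
For Hermitian matrices $A+B+C=0$ of size $n+1$ we have $\lambda_1+\mu_1+\nu_{n+1}\geq0$, as one sees by evaluating the three Hermitian forms on a lowest eigenvector of $C$. If equality holds, that vector is a highest eigenvector of both $A$ and $B$. The triple then splits into a triple of size one and a triple of size $n$.

Conversely, take a triple of size $n$ with spectra $\lambda',\mu',\nu'$, and numbers $u,v\geq0$. Adjoin the diagonal entries
$$\lambda'_1+u,\qquad\mu'_1+v,\qquad-\lambda'_1-\mu'_1-u-v.$$
The third is at most $\nu'_n$, so the resulting triple lies on the face $\lambda_1+\mu_1+\nu_{n+1}=0$. On gaps these two constructions are linear and mutually inverse.
\end{proof}

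The next lemma removes the restriction to flag vectors in Theorem~\ref{klyachko}. It is a form of the familiar operation of shrinking a quiver at a vertex of large dimension; compare \cite{SW}.

\begin{lemma}\label{shrink}
Let $T$ be a star with $v$ vertices and let $\beta$ be sincere, with value $n$ at the centre. Then $\Sigma(T,\beta)$ is linearly isomorphic to a face of $\LR_N$ for every $N\geq n+v$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ fails to increase strictly along some arm. Let $x\to y$ be the outermost arrow of that arm with $\beta_x\geq\beta_y$, and let $w\to x$ be the preceding arrow. If there is none, put $\beta_w=0$. In either case $\beta_w<\beta_x$.

Form $T'$ by deleting $x$ and, if $w$ exists, inserting an arrow $w\to y$. Let $\beta'$ be the restriction of $\beta$. Composing the two maps at $x$ sends a general representation $M$ of dimension $\beta$ to a general representation $M'$ of dimension $\beta'$. Define $\theta'$ by $\theta'_y=\theta_x+\theta_y$, leaving the other coefficients of $\theta$ unchanged.

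Because $\beta_w<\beta_x$, the simple representation at $x$ is a quotient of $M$. Hence $\theta_x\geq0$ on $\Sigma(T,\beta)$. There are two cases.

If $\beta_x>\beta_y$, this simple representation is also a subrepresentation, so $\theta_x=0$ on $\Sigma(T,\beta)$. The subrepresentations of $M'$ are exactly the restrictions of those of $M$. Therefore $\Sigma(T,\beta)\cong\Sigma(T',\beta')$.

If $\beta_x=\beta_y$, the map $M_x\to M_y$ is an isomorphism. For $\theta_x\geq0$, the largest value of $\theta$ on subrepresentations of $M$ restricting to a given $U\subset M'$ is obtained by placing the preimage of $U_y$ at $x$. This value is $\theta'(\dv U)$. Also $\theta(\beta)=\theta'(\beta')$. Therefore $\theta\mapsto(\theta',\theta_x)$ identifies $\Sigma(T,\beta)$ with $\Sigma(T',\beta')\times\R_{\geq0}$.

After fewer than $v$ such steps we reach a flag vector with the same value at the centre. Theorem~\ref{klyachko} and Lemma~\ref{orthant} complete the proof.
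\end{proof}

\begin{proposition}\label{face}
Suppose that $E_1,\ldots,E_r$ embed $Q$ in $T$, and let $\alpha$ be a sincere dimension vector of $Q$. Let $B$ be a projective generator of $\A^\perp$, and put
$$\widehat\alpha=\sum_i\alpha_i\,\dv E_i,\qquad\beta=\widehat\alpha+\dv B.$$
Then $\Sigma(Q,\alpha)$ is linearly isomorphic to a face of $\Sigma(T,\beta)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{schofield} we have $\widehat\alpha\hookrightarrow\beta$, so
$$F=\{\theta\in\Sigma(T,\beta)\mid\theta(\widehat\alpha)=0\}$$
is a face. If a subrepresentation of a semistable representation has weight zero, then it and the quotient are semistable. Direct sums of semistable representations are also semistable. It follows that
$$F=\Sigma(T,\widehat\alpha)\cap\Sigma(T,\dv B).$$
We show that restricting linear forms to the span of the $\dv E_i$ maps $F$ isomorphically onto $\Sigma(Q,\alpha)$.

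Let $\theta\in F$. The representation $B$ is rigid, hence $\theta$-semistable, so $\theta$ vanishes on each of its direct summands. These summands span the sublattice belonging to $\A^\perp$. By Theorem~\ref{perp}(ii), restriction is injective on the linear span of $F$.

Every object of $\A^\perp$ has a two-term resolution by sums of summands of $B$. By Theorem~\ref{perp}(iii), membership of $X$ in $\A$ is therefore equivalent to $X\perp B$. This is a non-empty open condition on representations of dimension $\widehat\alpha$. Consequently some $\theta$-semistable representation of that dimension belongs to $\A$. Its subobjects in $\A$ are subrepresentations, so the restriction of $\theta$ lies in $\Sigma(Q,\alpha)$.

Finally, let $\theta_0\in\Sigma(Q,\alpha)$ be rational. Choose $N\perp M$ as in Theorem~\ref{king} and regard both as objects of $\A$. The inclusion of $\A$ preserves $\Hom$ and $\Ext^1$, so $N\perp M$ as representations of $T$. We also have $N\perp B$. Thus the form $\langle\dv N,\cdot\,\rangle$ on $T$ belongs to $F$, and it restricts to a positive multiple of $\theta_0$. Since $\Sigma(Q,\alpha)$ is a rational polyhedral cone, restriction is surjective.
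\end{proof}

To control $n$ we need a generator $B$ of moderate size. In the next lemma $\dim$ denotes total dimension and $\C T$ is the path algebra.

\begin{lemma}\label{size}
If $T$ is a star and $P$ is a projective generator of $\A$, we may choose $B$ with
$$\dim B\leq\bigl(1+(\dim P)^2\bigr)\dim\C T.$$
\end{lemma}

\begin{proof}
We use Bongartz's construction, as in \cite{GL,S1}. Form the universal extension
$$0\longrightarrow\C T\longrightarrow X\longrightarrow P^{e}\longrightarrow0,\qquad e=\dim\Ext^1(P,\C T).$$
The group $\Ext^1(P,\C T)$ is a quotient of $\bigoplus_{x\to y}\Hom(P_x,(\C T)_y)$, so $e\leq\dim P\cdot\dim\C T$. Since $P$ is rigid, $\Ext^1(P,X)=0$.

Let $X'$ be the sum of the images of all maps $P\to X$, and put $B=X/X'$. Right exactness of $\Ext^1(P,\cdot\,)$ gives $\Ext^1(P,X')=\Ext^1(P,B)=0$. As $\Hom(P,X')=\Hom(P,X)$, we also get $\Hom(P,B)=0$. Hence $B\in\A^\perp$. For $Y\in\A^\perp$ there are natural isomorphisms
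$$\Hom(B,Y)\cong\Hom(X,Y)\cong\Hom(\C T,Y)\cong Y,$$
so $B$ is a projective generator of $\A^\perp$. The bound follows from $\dim B\leq\dim X$.
\end{proof}

\section{Embedding interval quivers}\label{construction}

The construction starts from one rigid triple of flags and varies only the positions at which the first flag jumps along its arm.

Fix $s\geq2$ and $r\geq1$. In $\C^s$, with basis $e_1,\ldots,e_s$, put $F_0=0$ and
$$F_h=\operatorname{span}(e_1,\ldots,e_h),\qquad F'_h=\operatorname{span}(e_{s-h+1},\ldots,e_s),\qquad L=\C(e_1+\cdots+e_s).$$
Let $T_{r,s}$ be the star whose arms have $rs$, $s-1$ and $1$ vertices besides the centre. Label the vertices of the first arm by the pairs $(h,u)$, with $1\leq h\leq s$ and $1\leq u\leq r$, increasing lexicographically towards the centre.

For a function $p\colon\{1,\ldots,s\}\to\{1,\ldots,r\}$, define a representation $E_p$ as follows. Place $\C^s$ at the centre, $F'_1,\ldots,F'_{s-1}$ on the second arm, and $L$ on the third. On the first arm put
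$$(E_p)_{(h,u)}=\begin{cases}F_{h-1}&\text{if }u<p(h),\\F_h&\text{if }u\geq p(h).\end{cases}$$
All maps are inclusions.

\begin{lemma}\label{euler}
The space $\Hom(E_p,E_q)$ is one-dimensional if $p(h)\geq q(h)$ for all $h$, and is zero otherwise. Moreover,
$$\langle\dv E_p,\dv E_q\rangle=1-\#\{h\mid p(h)<q(h)\}.$$
\end{lemma}

\begin{proof}
A homomorphism is determined by its value $f$ at the centre. Both representations have $F_h$ at $(h,r)$, so $f$ preserves the two opposite flags and is diagonal. It also preserves $L$, so it is a scalar. A non-zero scalar defines a homomorphism exactly when $p\geq q$ pointwise.

For a non-central vertex $x$, let $x^+$ be the next vertex towards the centre. If $\gamma=\dv E_p$ and $\delta=\dv E_q$, then
$$\langle\gamma,\delta\rangle=s^2-\sum_x\gamma_x(\delta_{x^+}-\delta_x).$$
The contribution of an arm to the sum counts the pairs $(g,h)\in\{1,\ldots,s\}^2$ for which $\gamma$ becomes at least $g$ strictly before $\delta$ becomes at least $h$. On the first arm these are the pairs with $g<h$, together with the pairs $g=h$ for which $p(h)<q(h)$. The second arm contributes $\binom s2$ and the third contributes $s-1$. The formula follows since $s^2-2\binom s2-(s-1)=1$.
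\end{proof}

\begin{proposition}\label{embed}
An interval quiver with $r$ vertices, defined by $t$ partitions, is embedded in $T_{r,t+2}$ by representations of the form $E_p$.
\end{proposition}

\begin{proof}
Number the parts of each partition from left to right. For a vertex $i$ and $1\leq h\leq t$, let $p_i(h)$ be the number of the part containing $i$ in the $h$-th partition. Set
$$p_i(t+1)=i,\qquad p_i(t+2)=r+1-i,$$
and let $E_i=E_{p_i}$.

Suppose $i<j$, and let $m$ be the number of arrows $i\to j$. Then $p_i(h)<p_j(h)$ for exactly $m+1$ values of $h$, while $p_j(h)<p_i(h)$ only for $h=t+2$. By Lemma~\ref{euler} there are no non-zero homomorphisms between $E_i$ and $E_j$ in either direction, and
$$\dim\Ext^1(E_i,E_j)=m,\qquad\Ext^1(E_j,E_i)=0.$$
The same lemma gives $\Hom(E_i,E_i)=\C$ and $\Ext^1(E_i,E_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Embed $Q$ in $T=T_{r,t+2}$ by Proposition~\ref{embed}. The vector $\widehat\alpha$ is sincere. Indeed, the space $F_0$ can occur only at the vertices $(1,u)$, and $p_i(1)=1$ for some $i$. Proposition~\ref{face} and Lemma~\ref{shrink} now show that $\Sigma(Q,\alpha)$ is realizable.

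Fix $r$. The number of vertices of $T$, the dimension of $\C T$, and the dimensions of the $E_i$ are all bounded by polynomials in $t$. So is the number of paths in $Q$, which is the length of a projective generator of $\A$. Lemmas~\ref{size} and~\ref{shrink} give the stated bound on $n$.

To realize $\Sigma^-(Q,\alpha)$, adjoin a vertex $0$. Add the part $\{0\}$ to each partition, and append $\max_i\alpha_i$ copies of the partition $\{0\}\sqcup\{1,\ldots,r\}$ to the list. The resulting interval quiver $Q^+$ restricts to $Q$ on the old vertices and has at least $\alpha_i$ arrows $0\to i$. A general representation of dimension $(1,\alpha)$ is generated by its space at $0$. Its proper subrepresentations are therefore exactly the subrepresentations of its restriction to $Q$. The equation $\theta(1,\alpha)=0$ determines the coefficient $\theta_0$, and we obtain
$$\Sigma(Q^+,(1,\alpha))\cong\Sigma^-(Q,\alpha).$$

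To realize $\widehat\Sigma(Q,\alpha)$, adjoin instead a vertex $r+1$ in the same manner. This gives an interval quiver $Q'$ with at least $\alpha_i$ arrows $i\to r+1$. In a general representation of dimension $(\alpha,1)$, these arrows have no common kernel on the space at $i$. The non-zero subrepresentations thus have precisely the dimensions $(\gamma,1)$ with $\gamma\hookrightarrow\alpha$. Hence
$$\widehat\Sigma(Q,\alpha)=\Sigma^-(Q',(\alpha,1)),$$
and the preceding paragraph applies. In both constructions the bound on $n$ remains polynomial in $t$ and $\sum_i\alpha_i$.
\end{proof}

\section{Truncated simplices and proof of the main theorem}\label{polygons}

We first identify $K(d,k)$ with one of the cones of \S\ref{quivers}. Let $Q_d$ have vertices $1,\ldots,d$ and two arrows $i\to j$ for every $i<j$. It is the interval quiver defined by two copies of the partition into singletons.

We use the standard description of the preprojective component of a connected quiver of infinite representation type; see \cite[Chapter~VIII]{ARS}. Let $M_1,\ldots,M_d$ be the indecomposable projective representations at the vertices $d,\ldots,1$, in this order. Put $M_{j+d}=\tau^{-1}M_j$, where $\tau$ is the Auslander-Reiten translation. Each $M_j$ is indecomposable and rigid, and there is an irreducible map $M_j\to M_{j+1}$. The almost split sequences are
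\begin{equation}\label{ar}
0\longrightarrow M_j\longrightarrow M_{j+1}^2\oplus\cdots\oplus M_{j+d-1}^2\longrightarrow M_{j+d}\longrightarrow0.
\end{equation}
Every indecomposable representation with a non-zero map to $M_k$ is isomorphic to some $M_j$ with $j\leq k$.

\begin{proposition}\label{identify}
For $k\geq d$ the vector $\dv M_k$ is sincere, $\dim M_k\leq(2d)^k$, and
$$\Sigma^-(Q_d,\dv M_k)\cong K(d,k).$$
\end{proposition}

\begin{proof}
The total dimensions of $M_1,\ldots,M_d$ are $1,3,\ldots,3^{d-1}$. By \eqref{ar} the sequence $\dim M_j$ satisfies \eqref{rec}. It follows by induction that this sequence is strictly increasing and that $\dim M_j\leq(2d)^j$. An irreducible map is injective or surjective, so we obtain inclusions
$$M_1\subset M_2\subset\cdots\subset M_k.$$
In particular $\dv M_k$ is sincere, because $\dv M_d$ is.

Every subrepresentation of $M_k$ is a direct sum of representations $M_j$ with $j\leq k$. Since $M_k$ is rigid, it is a general representation of its dimension. Therefore
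$$\Sigma^-(Q_d,\dv M_k)=\{\theta\mid\theta(\dv M_j)\leq0\text{ for }1\leq j\leq k\}.$$
The vectors $\dv M_1,\ldots,\dv M_d$ form a basis. By \eqref{ar}, setting $x_j=-\theta(\dv M_j)$ identifies the space of all $\theta$ with the space of solutions of \eqref{rec}. This proves the proposition.
\end{proof}

It remains to describe the rays of $K(d,k)$. Any $d$ consecutive terms determine a solution of \eqref{rec} indexed by all integers. For $j\leq p\leq j+d-1$, let $x^{j,p}$ be the solution that equals $1$ at $p$ and $0$ at the other positions of the window $\{j,\ldots,j+d-1\}$.

\begin{lemma}\label{positive}
If $p>j$, all terms of $x^{j,p}$ after its window are positive. If $p<j+d-1$, all terms before its window are positive.
\end{lemma}

\begin{proof}
If $p>j$, the first term after the window is $2$. Whenever $d$ consecutive terms are non-negative and the last of them is their maximum $m$, the next term is at least $2m-m=m$. Induction proves the first assertion. The second follows because \eqref{rec} is unchanged by reversing the order of the indices.
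\end{proof}

\begin{proposition}\label{rays}
The extremal rays of $K(d,k)$ are spanned by the restrictions to $\{1,\ldots,k\}$ of
$$x^{1,d},\qquad x^{k-d+1,\,k-d+1},\qquad x^{j,p}\quad(1\leq j\leq k-d+1,\ \ j<p<j+d-1).$$
A cross-section of $K(d,k)$ is a simple polytope of dimension $d-1$ with $k$ facets, obtained from a simplex by $k-d$ successive truncations of vertices.
\end{proposition}

\begin{proof}
We regard all the cones $K(d,k)$ as lying in the $d$-dimensional space of solutions, and use induction on $k$. For $k=d$ the cone is an orthant and the listed vectors are its $d$ generators.

Assume the assertion for $k$. The cone $K(d,k+1)$ is obtained by imposing $x_{k+1}\geq0$. By Lemma~\ref{positive}, the coordinate $x_{k+1}$ is positive on each listed generator other than
$$y=x^{k-d+1,\,k-d+1},$$
and it equals $-1$ on $y$. The new inequality therefore cuts off exactly one vertex of the cross-section, and its boundary passes through no vertex. Since the cross-section has dimension at least two, this operation keeps every old facet, adds one new facet, and preserves simplicity.

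Among the coordinates $x_1,\ldots,x_k$, exactly $x_{k-d+2},\ldots,x_k$ vanish on $y$, again by Lemma~\ref{positive}. Each edge at $y$ is obtained by dropping one of these equations, say $x_p=0$. The hyperplane $x_{k+1}=0$ meets this edge in a multiple of $x^{k-d+2,p}$. Letting $p$ run from $k-d+2$ to $k$ gives exactly the new generators in the list for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{identify} and Theorem~\ref{realization}, the cone $K(d,k)$ is isomorphic to a face of $\LR_n$ for all $n$ above a bound that, for fixed $d$, is polynomial in $(2d)^k$. This bound is at most $C_d^{\,k}$ for a suitable constant $C_d$. Proposition~\ref{rays} gives the remaining assertions, since it lists
$$2+(k-d+1)(d-2)=d+(k-d)(d-2)$$
rays.
\end{proof}

\end{document}
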